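# Stable cohomology of the palindromic Torelli group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rational cohomology of the palindromic Torelli group of $F_n$ is finite dimensional when $n$ is large compared to the degree, and we determine it as a representation of the level 2 congruence subgroup of $\mathrm{GL}_n(\mathbb Z)$. The main input is a calculation of the stable cohomology of the pure palindromic automorphism group with coefficients in mixed tensor powers of $H_1(F_n;\mathbb Q)$.

## 1. Introduction

Fix a basis $a_1,\dots,a_n$ of the free group $F_n$, and let $\iota$ be the automorphism inverting every $a_i$. Its centralizer in $\operatorname{Aut}(F_n)$ is the *palindromic automorphism group* $\Pi\mathrm A_n$. The subgroup acting trivially on $H_1(F_n;\mathbb Z)$ is the *palindromic Torelli group* $\mathcal{PI}_n$. Write $\Gamma_n$ and $\Gamma_n[4]$ for the principal congruence subgroups of $\mathrm{GL}_n(\mathbb Z)$ of levels 2 and 4, and $G_n$ and $G_n[4]$ for their preimages in $\Pi\mathrm A_n$. The group $G_n$ is the *pure* palindromic automorphism group, and there is an exact sequence
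$$1\to\mathcal{PI}_n\to G_n\to\Gamma_n\to1 .\tag{1}$$
Our goal is to compute the $\Gamma_n$-representation $H^k(\mathcal{PI}_n;\mathbb Q)$ for $n\gg k$.

Collins [Co] introduced $\Pi\mathrm A_n$ and found a finite presentation, and Glover and Jensen [GJ] computed its virtual cohomological dimension. Much less is known about $\mathcal{PI}_n$. Jensen, McCammond and Meier [JMM] showed that it is not of finite homological type for $n\ge3$, and Fullarton [Fu] found an infinite generating set. It is isomorphic to the hyperelliptic Torelli subgroup of $\operatorname{Out}(F_n)$ studied by Bregman and Fullarton [BF], whose classifying space is a component of the locus of hyperelliptic graphs in Torelli space. We are not aware of any result in the literature which determines even its first Betti number for large $n$.

To state our results, put $H=H_1(F_n;\mathbb Q)$ and $H^{p,q}=H^{\otimes p}\otimes(H^\vee)^{\otimes q}$. Let $H^{p,q}_\circ$ be the common kernel of all contractions on $H^{p,q}$.

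For a finite set $\Delta$, let $\mathcal O(\Delta)$ be the reduced rational homology of the poset of proper subsets of $\Delta$ of odd size. We grade it so that a chain of $j$ subsets has degree $j$. It is concentrated in degree $\lfloor|\Delta|/2\rfloor$, and $\sum_m\dim\mathcal O([m])\,x^m/m!=\sec x+\tan x$ [Bj, St]. Define
$$\mathcal P_{p,q}(n)=\bigoplus_{u\colon[p]\to[n]\sqcup[q]}\ \bigotimes_{j\in[n]\sqcup[q]}\mathcal O(u^{-1}(j)),$$
where $u$ runs over the maps whose fibers have even size over $[n]$ and odd size over $[q]$. This space is concentrated in degree $(p-q)/2$, and $\Sigma_p\times\Sigma_q\times\Sigma_n$ acts on it with the Koszul sign rule. Let $\mathcal P^\circ_{p,q}(n)$ be the summand where no fiber is a singleton, and set
$$\mathcal A^c(n)=\bigoplus_{p-q=2c}\mathcal P^\circ_{p,q}(n)\otimes_{\Sigma_p\times\Sigma_q}(H^{p,q}_\circ)^\vee .$$
Only terms with $q\le c$ contribute.

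**Theorem A.** *For each $k$ and all sufficiently large $n$, the space $H^k(\mathcal{PI}_n;\mathbb Q)$ is finite dimensional, its dimension is a polynomial in $n$, and*
$$H^k(\mathcal{PI}_n;\mathbb Q)\cong\bigoplus_{a+b+c=k}\mathbb Q[y_4,y_8,y_{12},\dots]^a\otimes H^b(G_n[4];\mathbb Q)\otimes\mathcal A^c(n)$$
*as $\Gamma_n$-representations. Here $y_{4i}$ is invariant and has degree $4i$.*

The middle factor is a direct sum of cohomology groups of explicit finite posets (Proposition 3.1). We evaluate it in closed form only in degree one. The stable range in Theorem A is not effective. The last factor comes from our second result, which does have an explicit range.

**Theorem B.** *For $n\ge k+p+q+2$, there is a $\Sigma_p\times\Sigma_q\times\Sigma_n$-equivariant isomorphism*
$$H^k(G_n;H^{p,q})\cong\begin{cases}\mathcal P_{p,q}(n)&\text{if }2k=p-q,\\0&\text{otherwise.}\end{cases}$$

Thus the dimension for $2k=p-q$ is the $p$th derivative at $0$ of $\sec^nx\,\tan^qx$. Taking $\Sigma_n$-invariants gives the answer for $\Pi\mathrm A_n$, with $e^{\sec x-1}$ in place of $\sec^nx$.

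### 1.1. Some relations to other results

**1.1.1. Torelli groups.** Kupers and Randal-Williams [KRW] deduced the algebraic part of the stable cohomology of the Torelli group of a surface from twisted cohomology and Borel's theorem, assuming finite dimensionality. Habiro and Katada [HK] pursued the same strategy for $\mathrm{IA}_n$. Gaifullin [Ga] recently proved finite generation and algebraicity for surfaces, by combining unipotence of transvections with bounded generation.

We use both strategies, but the source of unipotence has to be different. Gaifullin works with disjoint homologous curves, whereas distinct edges of a symmetric free splitting are never homologous. The conclusion also differs, since the middle factor in Theorem A is not an algebraic representation of $\Gamma_n$.

**1.1.2. Twisted coefficients.** Theorem B is a counterpart for hyperelliptic graphs of the computation for braid groups by Bergström, Diaconu, Petersen and Westerland [BDPW]. Our proof trades tensor factors for marked points, as Randal-Williams [RW] and Lindell [Li] do for $\operatorname{Aut}(F_n)$.

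### 1.2. The first homology group

The representations $\mathcal O([2])$ and $\mathcal O([3])$ are the sign representation and the standard representation. Let $V_{21,1}$ be the traceless part of $\mathbb S_{21}H\otimes H^\vee$. Theorem A and Lemma 3.2 give the following.

**Corollary 1.1.** *For large $n$,*
$$H_1(\mathcal{PI}_n;\mathbb Q)\cong V_{21,1}\oplus(\Lambda^2H)^{\oplus n}\oplus H_1(G_n[4];\mathbb Q).$$
*The last summand has dimension $5\binom{n+1}3$, so the first Betti number is $(2n^4+8n^3-11n^2-5n)/6$.*

### 1.3. Overview of the paper

Section 2 collects preliminaries. Section 3 describes a classifying space for $G_n$ and states Theorem 3.4, which refines Theorem B. The proof of Theorem A, in Section 4, has four steps.

I. We prove two product relations for classes in $\operatorname{colim}_nH_k(\mathcal{PI}_n)$.

II. We deduce that each such class generates finite dimensional representations of a restricted kind.

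III. We transfer this to large finite $n$ by induction on $k$.

IV. We identify the representation using Theorem 3.4.

The proof of Theorem 3.4 is independent of Section 4 and is postponed to Section 5.

## 2. Preliminaries

### 2.1. Conventions

Homology has rational coefficients unless others are displayed. We write $[n]=\{1,\dots,n\}$ and $I_+=I\sqcup\{0\}$. For an integral vector $v$ and covector $f$ with $f(v)=0$, we put
$$t(v,f)=1+2\,v\otimes f\in\Gamma_n .$$
A rational representation of $\mathrm{GL}_n$ has *degree at most $N$* if its irreducible summands occur in spaces $H^{p,q}$ with $p+q\le N$. The letter $\psi$ always denotes a character of $\Gamma_n/\Gamma_n[4]\cong(\mathbb Z/2)^{n^2}$.

### 2.2. Representations of congruence subgroups

We use Borel's theorem [Bo] in the following form. If $V$ has degree at most $N$ and $n\gg i+N$, then for every $\psi$ the cup product gives an isomorphism
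$$\Lambda[b_5,b_9,\dots]^i\otimes(V\otimes\psi)^{\Gamma_n}\cong H^i(\Gamma_n;V\otimes\psi).\tag{2}$$
This follows from the statement for $\Gamma_n[4]$ by taking invariants, since the classes $b_{4j+1}$ come from $\mathrm{GL}_n(\mathbb Z)$.

The next lemma adapts an argument of Gaifullin [Ga].

**Lemma 2.1.** *Let $n\ge3$, and let $U$ be a cyclic $\mathbb Q\Gamma_n$-module on which every $t(v,f)^2$ acts locally unipotently. Then $U$ is a finite direct sum of modules $V\otimes\psi$, with $V$ an irreducible rational representation of $\mathrm{GL}_n$.*

*Proof.* By [CK], $\mathrm{SL}_n(\mathbb Z)$ is a product of finitely many cyclic groups generated by elementary matrices. Divide the exponents by 4 and move the remainders to the right. This expresses $\Gamma_n$ as a finite union of sets $\langle\zeta_1\rangle\cdots\langle\zeta_r\rangle\gamma$, with each $\zeta_i$ of the form $t(v,f)^2$. Hence $U$ is finite dimensional.

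By [BMS, Theorem 16.2], the action agrees on a subgroup of finite index with a rational representation of $\mathrm{SL}_n$. A unipotent matrix is determined by any nonzero power, so the two actions agree on each $t(v,f)^2$. These elements generate $\Gamma_n[4]$ [BMS]. Finally, decompose the multiplicity spaces $\operatorname{Hom}_{\Gamma_n[4]}(V,U)$ under $\Gamma_n/\Gamma_n[4]$. ∎

### 2.3. Injective words

For a finite set $L$, let $\mathcal I_r(L)$ be the complex spanned by $r$-tuples of nonempty words in $L$ in which no letter is used twice. It is graded by total length. The differential is the alternating sum of the deletions of one letter, where tuples containing an empty word are zero. Define $\mathcal I_r$ in the same way from a single letter which may be repeated.

**Lemma 2.2.** *The cone of the map $\mathcal I_r(L)\to\mathcal I_r$ which forgets the letters has no homology in degrees $\le|L|$.*

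*Proof.* The case $r=0$ is trivial. Allowing the last word to be empty gives exact sequences $0\to\mathcal I_{r-1}\to\mathcal I'_r\to\mathcal I_r\to0$, with and without $L$. The augmented complex of injective words on $\ell$ letters has homology only in word length $\ell$ [Fa]. Filtering by the length of the first $r-1$ words shows that $\mathcal I'_r(L)$ has homology only in degree $|L|$, and that $\mathcal I'_r$ is acyclic. The lemma follows by induction on $r$. ∎

### 2.4. A splitting lemma

The following argument uses the splitting of the Hochschild–Serre spectral sequence by coordinate projections, as in [Li, Lemma 4.3].

**Lemma 2.3.** *Let $s$ be a section of a semidirect product $N\rtimes\Pi\to\Pi$. For $J\subseteq[m]$, let $s_J\colon\Pi\to N^m\rtimes\Pi$ agree with $s$ in the coordinates in $J$ and be trivial in the others. Then $\sum_J(-1)^{|J|}(s_J)_*$ vanishes on $H_k(\Pi)$ for $k<m$.*

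*Proof.* Let $r_i$ be the endomorphism of $N^m\rtimes\Pi$ which kills the $i$th copy of $N$. Then $\prod_i(1-r_{i*})$ is an idempotent on homology and on the spectral sequence. By the Künneth theorem it vanishes on $H_j(N^m)$ for $j<m$. It is therefore nilpotent on $H_k(N^m\rtimes\Pi)$, and hence zero. Compose it with $(s_{[m]})_*$. ∎

## 3. A classifying space built from trees

### 3.1. Partial conjugations

Let $W(I)$ be the free product of groups $\langle x_i\rangle$ of order two, for $i\in I_+$. Its subgroup $F(I)$ of even words is free on the elements $a_i=x_ix_0$, and conjugation by $x_0$ induces $\iota$. Call an automorphism of $W(I)$ *pure* if it sends each $x_i$ to a conjugate. Let $G(I)$ be the group of pure automorphisms fixing $x_0$. Restriction to $F([n])$ identifies $G([n])$ with $G_n$. We define $\mathcal{PI}(I)$, $\Gamma(I)$ and $H(I)$ accordingly, and write $e_i=[x_ix_0]\in H(I)$, so that $e_0=0$.

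A pure automorphism conjugates $x_0$ by a unique even word. Thus $G(I)$ is also the group of pure automorphisms modulo conjugation by $F(I)$. This description, including the action on $H(I)$, is symmetric in the elements of $I_+$. For $n\ge2$ it also identifies $\mathcal{PI}_n$ with the group considered in [BF].

For $D\subseteq I_+\setminus i$, let $\alpha_{i,D}$ conjugate the generators indexed by $D$ by $x_i$ and fix the others. If $0\notin D$, it acts by $e_j\mapsto2e_i-e_j$ for $j\in D$. The involutions $\alpha_{ij}=\alpha_{i,\{j\}}$, for $i\in I_+$ and $j\in I\setminus i$, generate $G(I)$ [Co]. They map to a basis of $\Gamma(I)/\Gamma(I)[4]$, so this quotient is the abelianization of $G(I)$. We write $\psi(\alpha_{ij})=(-1)^{\psi_{ij}}$.

### 3.2. Trees and hypertrees

A *hypertree* on $I_+$ is a set of subsets of size at least two, called edges, whose incidence graph with $I_+$ is a tree. Hypertrees form a poset $\mathrm{HT}$, in which merging adjacent edges goes down. It has a least element, and its maximal elements are the ordinary trees.

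For $\tau\in\mathrm{HT}$, let $Z_\tau$ be generated by the $\alpha_{i,D}$ for which $D$ is a component of $\tau\setminus i$. This is an elementary abelian 2-group containing $\iota$. McCullough and Miller [MM] constructed a contractible complex on which $G(I)$ acts with strict fundamental domain $|\mathrm{HT}|$ and vertex stabilizers $Z_\tau$. See [McM, JMM] for the description by hypertrees.

Let $X(I)=\bigcup_\tau BZ_\tau$, a simplicial subset of the nerve $BG(I)$. It is a variant of Griffin's space of cactus products [Gr]. Let $\mathrm{HT}_\psi$ consist of those $\tau$ for which $\psi|_{Z_\tau}$ is nontrivial.

**Proposition 3.1.** *The inclusion $X(I)\to BG(I)$ is a homotopy equivalence, and $H^k(G(I);\psi)\cong\widetilde H^{k-1}(\mathrm{HT}_\psi)$. In particular $G_n$ is rationally acyclic, and*
$$H^k(G_n[4])\cong\bigoplus_\psi\psi\otimes\widetilde H^{k-1}(\mathrm{HT}_\psi).$$

*Proof.* The action above gives $\operatorname{hocolim}_\tau BZ_\tau\simeq BG(I)$. A hypertree is determined by its partitions of the sets $I_+\setminus i$ into components, and these can be coarsened independently by merging edges. Hence each simplex of $X(I)$ lies in a least $BZ_\tau$. Its $i$th partition is the coarsest one on which the abelian coordinates $(i,\cdot)$ of all entries are constant, the coordinate $(i,0)$ being read as zero. So the homotopy colimit is equivalent to the union.

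Since $Z_\tau$ is finite, the same action gives $H^k(G(I);\psi)=H^k(\mathrm{HT},\mathrm{HT}_\psi)$, and $\mathrm{HT}$ is contractible. ∎

**Lemma 3.2.** *We have $\dim H^1(G_n[4])=5\binom{n+1}3$.*

*Proof.* Only characters with $\psi(\iota)=1$ contribute. They correspond to arbitrary families of sets $N_i=\{j:\psi(\alpha_{i,\{j\}})=-1\}\subseteq I_+\setminus i$ of even size. Call $i$ *active* if $N_i\ne\emptyset$.

The minimal elements of $\mathrm{HT}_\psi$ have two edges, which meet at an active $i$ and divide $N_i$ into odd parts. Those belonging to one $i$ all lie below the star at $i$. Two active vertices $i,i'$ have minimal elements with a common upper bound exactly when there are distinct $j\in N_i\setminus i'$ and $j'\in N_{i'}\setminus i$. This fails only if $N_i\cup i=N_{i'}\cup i'$ is a triple.

Hence $\mathrm{HT}_\psi$ is disconnected exactly when at least two vertices are active and $N_i\cup i$ is the same triple for all of them. There is then one component for each active vertex. Each triple contributes $1+1+1+2$. ∎

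We root trees $T$ on $I_+$ at $0$. For $j\in I$, let $\operatorname{par}j$ be its parent and $D(j)$ its set of descendants, including $j$. The elements $\alpha^T_j=\alpha_{\operatorname{par}j,D(j)}$ form a basis of $Z_T$.

If $i=\operatorname{par}j\neq0$, then *lifting* $j$ means reattaching it to $\operatorname{par}i$. The resulting tree $T'$ satisfies $\alpha_i^T=\alpha_i^{T'}\alpha_j^{T'}$. So a simplex of $BZ_T$ whose $j$th coordinate is trivial lies in $BZ_{T'}$. Repeated lifting leads to a tree in which the $j$th coordinate of the simplex is nontrivial whenever $\operatorname{par}j\ne0$. We call this tree the *carrier* of the simplex. It is unique, because $l$ is a proper descendant of $i\neq0$ exactly when some entry has nonzero abelian coordinate $(i,l)$. In particular, $X(I)$ embeds in the nerve of the abelianization.

**Lemma 3.3.** *With any local coefficients, the pair $\bigl(X([n]),\bigcup_iX([n]\setminus i)\bigr)$ has no homology in degrees below $n/2$.*

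*Proof.* Filter by the number of nontrivial abelian coordinates. The graded pieces are sums of relative chain complexes of products $(B\mathbb Z/2,*)^r$, with one factor for each edge of the carrier whose coordinate is nontrivial. Outside the union, every $i\in[n]$ lies on such an edge. Hence $r\ge n/2$. ∎

### 3.3. Marked points

Let $Q$ be a set of $q$ *marked points*. Let $X(I;Q)\subseteq X(I\sqcup Q)$ be the union of the $BZ_T$ for which all marked points are leaves of $T$. Killing the abelian coordinates $(m,l)$ with $m\in Q$ is a retraction onto it. So $X(I;Q)$ is aspherical. Its fundamental group is generated by the $\alpha_{ij}$ with $i\notin Q$, and is therefore $W(I)^Q\rtimes G(I)$.

Let $\chi_Q$ be the product of the sign characters of the factors $W(I)$. The homology $H_*(W(I);\mathrm{sign})$ is $H(I)$, concentrated in degree one. For any $G(I)$-module $U$ we thus have a natural isomorphism
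$$H_{k+q}(X(I;Q);\chi_Q\otimes U)\cong H_k(G(I);H^{\otimes q}\otimes U)\otimes\operatorname{sgn}_q .\tag{3}$$

### 3.4. Homology with twisted coefficients

We say that $\psi$ is *uniform outside* $S\subseteq I$ if two conditions hold:

- $\psi_{ig}=0$ for all $g\in I\setminus S$ and all $i$;
- for each $s\in S$, the value $\theta_s=\psi_{gs}$ is the same for all $g\in I\setminus S$.

If moreover $\theta=0$, we say that $\psi$ is *supported on* $S$. It then factors through the homomorphism $\rho\colon G(I)\to G(S)$ which kills the generators $x_g$ with $g\notin S_+$.

**Theorem 3.4.** *Let $\psi$ be uniform outside $S\subseteq[n]$.*

1. *If $n\ge k+p+q+2$, then $H_k(G_n;H^{q,p})$ is equivariantly isomorphic to $\mathcal P_{p,q}(n)$ when $2k=p-q$, and is zero otherwise.*
2. *If $\theta\ne0$ and $n\ge k+p+q+|S|+2$, then $H_k(G_n;\psi\otimes H^{q,p})=0$.*
3. *If $\theta=0$ and $n\gg k+p+q+|S|$, then for each direct summand $V$ of $H^{q,p}$,*
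$$H_k(G_n;\psi\otimes V)\cong\bigoplus_{i+j=k}H_i(G_n;\psi)\otimes H_j(G_n;V).$$

Theorem B is the dual of the first part. We assume Theorem 3.4 until Section 5.

## 4. Stable cohomology of the Torelli group

### 4.1. Idea of proof

Write $M_k(I)=H_k(\mathcal{PI}(I))$ and $M_k(\infty)=\operatorname{colim}_nM_k([n])$. We first work in the colimit, where unused generators are always available. In the first two steps, $c\in M_k(\infty)$ is a class coming from $M_k(A)$, where $A=[m]$ and $m\geq 2$. It is fixed by permutations of the indices outside $A$, and by $\Gamma(B)$ whenever $B\cap A=\emptyset$. Covectors on $H(A)$ are extended by zero.

### 4.2. Step 1: Two product relations

**Lemma 4.1.** *For an integral $v\in H(A)$ and distinct $g_0,\dots,g_k\notin A$, we have $\prod_i(t(v,e_{g_i}^*)-1)\,c=0$.*

*Proof.* Choose $w\in F(A)$ representing $v$. The automorphism $x_g\mapsto wx_gw^{-1}$ lifts $t(v,e_g^*)$. It conjugates $\phi\in\mathcal{PI}(A)$ to the extension of $\phi$ which conjugates $x_g$ by $\phi(w)^{-1}w$. Apply Lemma 2.3 with $\Pi=\mathcal{PI}(A)$ and $N=[F(A),F(A)]$, where the $i$th copy of $N$ conjugates $x_{g_i}$. ∎

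The natural lifts of the transposed transvections do not commute, so they need a different argument. We collapse edges of free splittings according to a homological condition, a device related to the complex of cycles of [BBM].

**Proposition 4.2.** *For each integral $f\in H(A)^\vee$ there is an $N$ such that*
$$\prod_{i=1}^N\bigl(t(e_{g_i}-e_{g_i'},f)-1\bigr)^Nc=0$$
*for all distinct $g_1,g_1',\dots,g_N,g_N'\notin A$.*

*Proof.* By symmetry it suffices to treat initial segments of one infinite sequence of disjoint pairs. Put $u_i=e_{g_i}-e_{g'_i}$. Let $\mathcal N$ be the free abelian group generated by all $t(u_i,f')$ with $f'\in H(A)^\vee$ integral. Let $\widetilde{\mathcal N}$ be its preimage in $G_\infty$, and put $R=\mathbb Q\mathcal N$.

If the claim fails, some prime $\mathfrak p\subset R$ contains the annihilator of $c$ and none of the elements $t(u_i,f)-1$. Then $c$ is nonzero in
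$$M_k(\infty)_{\mathfrak p}=H_k(\widetilde{\mathcal N};R_{\mathfrak p}).$$
Call $f'$ *good* if $t(u_i,f')-1\notin\mathfrak p$ for infinitely many $i$. The covectors which are not good form a subgroup, and this subgroup does not contain $f$.

*Reduction to stabilizers.* A free splitting of $W(A)$ is a decomposition as a tree of groups with trivial edge groups. An edge $\epsilon$ gives a decomposition $W(A)=W'*U$ with $x_0\in W'$. Let $f_\epsilon$ be the covector whose value on $[yx_0]$ is $0$ for involutions $y\in W'$ and $1$ for involutions $y\in U$. Up to sign it depends only on $\epsilon$. Call $\epsilon$ good if $f_\epsilon$ is good.

The splittings with finite vertex groups form a contractible poset [GL]. For each of them the $f_\epsilon$ generate all integral covectors, so some edge is good. Collapse all the other edges, and add the generators outside $A$ freely to the vertex group containing $x_0$. This is a $\mathcal{PI}(A)$-equivariant poset map to the free splittings of $W_\infty$. Let $Y$ be the union of the $\widetilde{\mathcal N}$-translates of the image of its realization.

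By contractibility, $H_k(\mathcal{PI}(A))\to H_k(\widetilde{\mathcal N};R_{\mathfrak p})$ factors through the equivariant homology $H_k^{\widetilde{\mathcal N}}(Y;R_{\mathfrak p})$. We reach a contradiction by showing that all simplex stabilizers have zero homology with these coefficients.

A pure automorphism preserving a splitting fixes each edge of its quotient tree. Thus it suffices to treat the stabilizer $\widetilde{\mathcal N}_\sigma$ of one splitting $\sigma$ in the image of our map. Let $K_\sigma$ be its intersection with $\mathcal{PI}_\infty$, and $\mathcal N_\sigma$ its image in $\mathcal N$. By flatness,
$$H_j(\widetilde{\mathcal N}_\sigma;R_{\mathfrak p})=R_{\mathfrak p}\otimes_{\mathbb Q\mathcal N_\sigma}H_j(K_\sigma).\tag{4}$$

*Vanishing for stabilizers.* Let $W_0$ be the vertex group containing $x_0$. Choose an edge $\epsilon$ of the Bass–Serre tree at the corresponding vertex, with decomposition $W_\infty=W'*U$ and $U\subseteq W(A)$. Each $\phi\in K_\sigma$ moves $\epsilon$ to $w_\phi\epsilon$ for a unique $w_\phi\in W_0$. We have
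$$\phi(W')=W',\qquad\phi(U)=w_\phi Uw_\phi^{-1},\qquad w_{\phi\phi'}=\phi(w_{\phi'})w_\phi .$$

For an involution $y\in U$, write $\phi(y)=w_\phi y'w_\phi^{-1}$. Then $[\phi(y)x_0]$ equals $[y'x_0]+2[w_\phi]$ if $w_\phi$ is even, and $2[w_\phi x_0]-[y'x_0]$ if it is odd. It also equals $[yx_0]$. Applying $f_\epsilon$ shows that $w_\phi$ is even. The classes coming from $W'$ and from $U$ span complementary subspaces, so $[w_\phi]=0$.

Let $\beta_i$ fix $W'$ and conjugate $U$ by $x_{g_i}x_{g_i'}$. It lies in $\widetilde{\mathcal N}_\sigma$ and lifts $t(u_i,f_\epsilon)$.

A class $c'\in H_j(K_\sigma)$ comes from a finitely generated subgroup $\Pi$. Choose a finite $A'\supseteq A$ such that $\Pi\subseteq\mathcal{PI}(A')$ and $w_\phi\in W(A')$ for all $\phi\in\Pi$. Since $\epsilon$ is good, we can choose $j+1$ indices $i$ with $g_i,g'_i\notin A'$ and $t(u_i,f_\epsilon)-1\notin\mathfrak p$.

For a subset $J$ of these indices, let $s_J(\phi)\in K_\sigma$ extend $\phi$ by conjugating $x_{g_i}$ and $x_{g_i'}$ by $w_\phi$ for $i\in J$. Apply Lemma 2.3 with $N=W_0\cap[F(A'),F(A')]$. It expresses $c'$ as a sum of classes coming from the groups $s_J(\Pi)$ with $J\neq\emptyset$.

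If $i\in J$, then $\beta_i$ commutes with $s_J(\phi)$. Indeed, the two composites agree on $W'$, and both send $y\in U$ to the conjugate of $y'$ by $w_\phi x_{g_i}x_{g_i'}$. Hence $\prod_i(t(u_i,f_\epsilon)-1)$ kills $c'$. This product is a unit in $R_{\mathfrak p}$, so (4) vanishes. ∎

### 4.3. Step 2: The representation generated by a class

**Lemma 4.3.** *Every $\zeta=t(v,f)^2$ acts locally unipotently on $M_k(\infty)$.*

*Proof.* Enlarge $A$ so that $v$ and $f$ are supported on it. Put $\xi_i=t(v,e_{g_i}^*)$ and $\eta_i=t(e_{g_i}-e_{g_i'},f)$. Then $\xi_i\eta_i=\zeta\eta_i\xi_i$, the element $\zeta$ commutes with all of these, and elements with different indices commute. By Step 1 there is an $N$ such that $c$ is killed by the product of any $N$ distinct elements $(\xi_i-1)^N$, and likewise for the $(\eta_i-1)^N$.

Fix $i$ and drop it from the notation. Let $z$ be the generator of the quotient of $\mathbb Q\langle\xi,\eta\rangle$, the group algebra, by the left ideal generated by $(\xi-1)^N$ and $(\eta-1)^N$. For distinct integers $m_1,\dots,m_N$, interpolation expresses $z$ in terms of the $\eta^{m_l}z$. So $z$ is killed by $\prod_l(\xi\zeta^{-m_l}-1)^N$.

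Apply this to two disjoint sets of primes $m_l$. Together with $(\xi-1)^N$, the resulting Laurent polynomials vanish simultaneously only at $\xi=\zeta=1$. By the Nullstellensatz, a power of $\zeta-1$ kills $z$. Thus
$$(\zeta-1)^{N'}=a_i(\xi_i-1)^N+b_i(\eta_i-1)^N$$
for some $N'$ and some $a_i,b_i\in\mathbb Q\langle\xi_i,\eta_i\rangle$. Multiply these identities for $i=1,\dots,2N$. Every term on the right kills $c$. ∎

**Proposition 4.4.** *There is an $N$ such that, for all large $n$, the module $U_n=\mathbb Q\Gamma_n\cdot c$ is a finite sum of irreducibles $V\otimes\psi$, where $V$ has degree at most $N$ and $\psi$ is uniform outside a set of size at most $N$.*

*Proof.* Lemma 2.1 applies to $U_n$, so the action of $\Gamma_n[4]$ extends to $\mathrm{SL}_n(\mathbb Q)$. Put $B=[n]\setminus A$. By Zariski density, $\mathrm{SL}(H(B))$ fixes $c$ and $\mathrm{SL}_{m+2}(\mathbb Q)$ preserves $U_{m+2}$.

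Every transvection $t\in\mathrm{SL}_n(\mathbb Q)$ is conjugate under $\mathrm{SL}(H(B))$ into $\mathrm{SL}_{m+2}(\mathbb Q)$. Hence $(t-1)^dc=0$, where $d=\dim U_{m+2}$. Conjugating by $\Gamma_n$ gives $(t-1)^dU_n=0$. So the highest weight $\lambda$ of any summand $V\otimes\psi$ satisfies $\lambda_1-\lambda_n<d$.

The projection $\bar c$ of $c$ to this summand is nonzero and fixed by $\Gamma(B)$. The branching rule then forces $\lambda_{m+1}=\dots=\lambda_{n-m}$, and $\mathrm{GL}(H(B))$ acts on the underlying vector of $V$ by this power of the determinant. Absorbing that power into $\psi$, we may assume it is zero. Then $V$ has degree at most $2md$, and $\psi$ is trivial on $\Gamma(B)$.

If a transvection $t\in\Gamma_n$ has $\psi(t)=-1$, then $t-1$ is invertible on $V\otimes\psi$. Fix $a\in A$. Lemma 4.1, applied to $\bar c$ with $v=e_a$, shows that $\psi_{ag}\ne0$ for at most $k$ elements $g\in B$. Proposition 4.2 with $f=e_a^*$ bounds the number of disjoint pairs in $B$ with $\psi_{ga}\ne\psi_{g'a}$. Thus $\psi_{ga}$ is constant apart from boundedly many $g$. Take $S$ to consist of $A$ and all these exceptions. ∎

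### 4.4. Step 3: Passing to finite rank

A *system* is an FI-module $M$ with compatible actions of $\Gamma(I)$ on $M(I)$. We call it *eventually finite* if it becomes a finitely generated FI-module after its values on all sets below some size are replaced by zero. Let $\mathcal K(M)_n$ be the total complex of the cube
$$J\longmapsto\mathbb Q\Gamma_n\otimes_{\mathbb Q\Gamma([n]\setminus J)}M([n]\setminus J),\qquad J\subseteq[n],$$
with the term for $J$ in degree $|J|$. We need two known facts.

- For fixed $j$, we have $H_j(\mathcal K(\mathbb Q)_n)=0$ for large $n$. This is Charney's acyclicity theorem for split partial bases [Ch, Theorem 3.5], in the formulation of [CE, §5] and [CMNR, §7].
- For a finitely generated FI-module $M$ and fixed $j$, the total complex of $J\mapsto M([n]\setminus J)$ has no homology in degree $j$ for large $n$ [CEFN, §2].

The next lemma, and its use to generate $M_k$, follow the method of central stability homology [Pa, MPW].

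**Lemma 4.5.** *If $M$ is eventually finite and $j$ is fixed, then $H_j(\mathcal K(M)_n)=0$ for large $n$.*

*Proof.* We may assume that $M$ is finitely generated. Each arrow of the cube factors by first enlarging the argument of $M$ and then that of $\Gamma$. So, up to quasi-isomorphism, $\mathcal K(M)_n$ is an iterated extension of the complexes
$$\operatorname{Ind}_{\Gamma([n]\setminus D)}^{\Gamma_n}\bigl(\mathcal K(\mathbb Q)_{[n]\setminus D}\otimes C_D\bigr),\qquad D\subseteq[n].$$
Here $C_D$ is the total complex of $J\mapsto M([n]\setminus J)$ for $J\subseteq D$. If $n-|D|$ is large, the first factor has no homology in degrees $\le j$. For each of the finitely many other values of $n-|D|$, apply the second fact to the corresponding shift of $M$. It shows that $C_D$ has none once $n$ is large. ∎

**Proposition 4.6.** *The system $M_k$ is eventually finite. There is an $N$ such that, for large $n$, the module $M_k([n])$ is a sum of irreducibles $V\otimes\psi$ with $V$ of degree at most $N$ and $\psi$ supported on at most $N$ elements.*

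*Proof.* We use induction on $k$, starting from $M_0=\mathbb Q$.

*Generators.* Consider the cube of chain complexes $C_*(X([n]\setminus J);\mathbb Q\Gamma_n)$. It gives a spectral sequence with $E^2_{i,j}=H_i(\mathcal K(M_j)_n)$, which converges to zero in degrees below $n/2$ by Lemma 3.3. Induction and Lemma 4.5 give $H_0(\mathcal K(M_k)_n)=0$ for large $n$. Hence, for some large $m$, the image of $M_k([m])$ generates $M_k([n])$ under $\Gamma_n\rtimes\Sigma_n$ for all $n\ge m$.

The complex $C_*(X([m]);\mathbb Q\Gamma_m)$ consists of finitely generated free modules. Its homology below degree $k$ is finite dimensional, and so is of type $FP_\infty$ because $\Gamma_m$ is. Therefore $M_k([m])$ is a finitely generated $\mathbb Q\Gamma_m$-module. This holds for all large $m$.

*The image in the colimit.* Let $\overline M$ be the image of $M_k$ in $M_k(\infty)$. Apply Proposition 4.4 to our finitely many generators. We obtain an $N$ such that $\overline M([n])$ is a finite sum of modules $V\otimes\psi$ of the kind described there.

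Suppose that such a $\psi$ has $\theta\ne0$. For large $n$, it then differs from all characters occurring in $M_j([n])$ with $j<k$. By (2), the groups $H_i(\Gamma_n;M_j([n])\otimes V^\vee\otimes\psi)$ vanish for $j<k$ and $i\le k+1$. The spectral sequence of (1) gives
$$H_k(G_n;V^\vee\otimes\psi)=(M_k([n])\otimes V^\vee\otimes\psi)_{\Gamma_n}\ne0,$$
contradicting Theorem 3.4(2). So every $\psi$ is supported on at most $N$ elements.

For $n>2N$, a representation of degree at most $N$ is determined by its restriction to $\mathrm{SL}_n$. The decomposition therefore defines commuting actions of $\mathrm{GL}_n(\mathbb Q)$ and $\Gamma_n/\Gamma_n[4]$ on $\overline M([n])$, compatible with inclusions of large sets.

Let $c$ be one of our generators, and put $A=[m]$ and $B=[n]\setminus A$. Let $\mathfrak n_\pm$ be the two off-diagonal blocks of $\mathfrak{gl}_n$. Since $\mathfrak{gl}_B$ kills $c$,
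$$U(\mathfrak{gl}_n)c=U(\mathfrak n_-)U(\mathfrak n_+)U(\mathfrak{gl}_A)c .$$
Products of more than $2N$ elements of either block act by zero. The group algebra of $\Gamma_n/\Gamma_n[4]$ is spanned by products of distinct elements $1-\alpha_{ij}$, and products of more than $N^2$ of them act by zero. So $\overline M([n])$ is spanned by the images of the finite dimensional spaces $\overline M(I)$, with $|I|$ bounded independently of $n$. Thus $\overline M$ is eventually finite.

*The kernel.* Let $M'$ be the kernel of $M_k\to\overline M$. The functor $\mathcal K$ is exact, so Lemma 4.5 for $\overline M$ gives $H_0(\mathcal K(M')_n)=0$ for large $n$. Hence $M'$ is generated in large ranks by $M'([m'])$ for some large $m'$. This module is finitely generated, being the kernel of a surjection from a finitely generated module to a finitely presented one. Its generators die after finitely many stabilizations. So $M_k([n])=\overline M([n])$ for large $n$. ∎

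### 4.5. Step 4: Proof of Theorem A

Finite dimensionality follows from Proposition 4.6. So does the polynomial formula for the dimension, which holds for every finitely generated FI-module [CEFN].

Choose $N\ge4k$ which works in Proposition 4.6 in all degrees up to $k$. Let $E$ be the product of the spaces $K(\mathbb Q,4i+1)$ with $5\le4i+1\le k+2$. Let $B$ be the homotopy fiber of the map $B\Gamma_n\to E$ given by the Borel classes.

Suppose that $U$ is a sum of modules $V\otimes\psi$ with $V$ of degree at most $2N$. By (2), the spectral sequence of $\Omega E\to B\to B\Gamma_n$ with coefficients in $U$ is a Koszul complex in the relevant range. Thus $H^i(B;U)=0$ for $0<i\le k+1$.

Since $G_n$ is rationally acyclic, the pullback of $B$ to $BG_n$ is $BG_n\times\Omega E$. It fibers over $B$ with fiber $B\mathcal{PI}_n$. For $j\le k$ and $V$ of degree at most $N$, the spectral sequence of this fibration gives
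$$(H^j(\mathcal{PI}_n)\otimes V\otimes\psi)^{\Gamma_n}\cong\bigoplus_{a+b=j}\mathbb Q[y_4,y_8,\dots]^a\otimes H^b(G_n;V\otimes\psi).\tag{5}$$

Taking $V=\mathbb Q$ shows that the characters in $H^j(G_n[4])$, for $j\le k$, are supported on at most $N$ elements. Both sides of Theorem A therefore involve only such $\psi$, and only $V$ of degree at most $N$. For these, Theorem 3.4(3) gives $H^*(G_n;V\otimes\psi)\cong H^*(G_n;\psi)\otimes H^*(G_n;V)$ in our range. Comparing multiplicities in (5), it remains to show that
$$\bigoplus_VH^c(G_n;V)\otimes V^\vee\cong\mathcal A^c(n)\qquad(c\le k),$$
where $V$ runs over the irreducibles of degree at most $N$.

For $n\ge p+q$, the space $H^{p,q}$ is a direct sum of spaces of traceless tensors, indexed by the partial matchings between $[p]$ and $[q]$ [Ko]. The space $\mathcal P_{p,q}(n)$ decomposes in the same way according to its singleton fibers. By Theorem B and induction on $q$, we get $H^*(G_n;H^{p,q}_\circ)\cong\mathcal P^\circ_{p,q}(n)$ in our range. The claim now follows from the decomposition
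$$H_\circ^{p,q}=\bigoplus_{|\lambda|=p,\ |\mu|=q}V_{\lambda,\mu}\otimes S^\lambda\otimes S^\mu$$
into irreducible representations of $\mathrm{GL}_n\times\Sigma_p\times\Sigma_q$ [Ko]. ∎

## 5. Homology with twisted coefficients

We now prove Theorem 3.4. Put $I=[n]$, and call the elements of $I\setminus S$ *generic*. Let $C$ be the unnormalized chain complex of $X(I;Q)$ with coefficients in $\psi\otimes\chi_Q\otimes(H^\vee)^{\otimes p}$. By (3), our task is to compute $H_{k+q}(C)$.

### 5.1. Decorated trees

For a tree $T$, the covectors $f_j^T=\sum_{l\in D(j)\cap I}e_l^*$, with $j\in I$, form the basis dual to $(e_j-e_{\operatorname{par}j})$. The element $\alpha_l^T$ negates $f^T_j$ if $j\in D(l)$ and fixes it otherwise.

A *decorated tree* is a tree $T$ with a map $\delta\colon[p]\to I$. We think of the elements of $[p]$ as *decorations* located at vertices. The complex $C$ has a basis of elements $\sigma\otimes\bigotimes_af^T_{\delta(a)}$, where $T$ is the carrier of the simplex $\sigma$.

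Lifting $j$ from its parent $i$ gives $f_i^T=f_i^{T'}+f_j^{T'}$, where the last term is zero if $j$ is marked. The other basis vectors are unchanged. Accordingly, a *move* lifts $j$ and, if $j$ is unmarked, transfers some of the decorations at $i$ to $j$. The decorated trees occurring in the boundary of a basis element arise from its own by sequences of moves.

Filter $C$ by $\sum_j|D(j)|$. The graded piece for $(T,\delta)$ is the chain complex of
$$\prod_{\operatorname{par}j\ne0}(B\mathbb Z/2,*)\times\prod_{\operatorname{par}j=0}B\mathbb Z/2$$
with one-dimensional coefficients. The element $\alpha_j^T$ acts on these by $-1$ to the power
$$\sum_{s\in D(j)\cap S}\psi_{\operatorname{par}j,\,s}+\#\{\text{marked points and decorations in }D(j)\}.\tag{6}$$
Call $(T,\delta)$ *admissible* if (6) is odd when $\operatorname{par}j\ne0$ and even when $\operatorname{par}j=0$. The piece is acyclic unless $(T,\delta)$ is admissible. In that case its homology is one-dimensional, spanned by the shuffle product of the 1-simplices $\alpha_j^T$ with $\operatorname{par}j\ne0$.

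### 5.2. Reduction to skeleta

An *object* is a decoration, a marked point or an element of $S$. For an object $o$, let $D(o)$ be the set of descendants of its location. We use the following terms.

- A vertex $j\neq 0$ is *idle* if no object is located in $D(j)$. The other vertices form the *core*.
- A *fork* is a triple $(g,o,o')$ in which $g$ is generic, $D(o)$ and $D(o')$ are disjoint subsets of $D(g)$, and no $s\in S\cap D(g)$ has both of them in $D(s)$. We then call $g$ *frozen*.
- An *end* is a marked point, an element of $S$, or a generic leaf of the core.
- A core vertex is *free* if it is not frozen, an end, or the root.

A free vertex has exactly one child in the core, and this child is free or an end. So the free vertices form a possibly empty *string* above each end.

Let $\nu_1$ count the pairs of objects with $D(o)\cap D(o')\ne\emptyset$. Let $\nu_2$ count the forks. Let $\nu_3$ count the idle vertices lying below generic leaves of the core.

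**Lemma 5.1.** *Moves do not increase $(\nu_1,\nu_2,\nu_3)$ in the lexicographic order. When $\nu_3=0$, a move lifting $j$ from $i$ preserves this triple in exactly the following cases:*

*(a) $j$ is idle and no decoration is transferred;*

*(b) $i$ is free, $j$ is its child in the core, and all decorations at $i$ are transferred.*

*Proof.* The sets $D(l)$ and $D(o)$ only shrink under a move, so $\nu_1$ does not increase.

Suppose that $\nu_1$ is preserved and that $(g,o,o')$ is a fork after the move. Beforehand, $D(o)$ and $D(o')$ were disjoint and met $D(g)$, so they lay in $D(g)$. Suppose both lay below some $s\in S\cap D(g)$. They would still lie below $s$ afterwards, since $s$ is an object. Then $s$ would still be comparable with $g$, and hence below it, a contradiction. So no fork is created.

Now suppose that $\nu_1$ and $\nu_2$ are both preserved. If $j$ is not idle, no object can remain at $i$, or $\nu_1$ would drop. A second child of $i$ in the core would give a fork which is destroyed. So $i$ becomes idle, and it cannot have been frozen. This is case (b).

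If $j$ is idle and receives a decoration, no object can remain in $D(i)\setminus D(j)$. Then $i$ was a generic leaf of the core and $j$ replaces it, which lowers $\nu_3$. The only other possibility is (a).

Finally, moves (a) and (b) preserve $\nu_1$ and $\nu_2$ and do not increase $\nu_3$. ∎

Filter $C$ by this triple. At an idle leaf the number (6) is zero. So in an admissible tree all idle vertices are leaves attached to the root, and the pieces with $\nu_3>0$ are acyclic.

The *skeleton* of a decorated tree is obtained from its core by contracting each string, with its decorations, into the end below it. It is preserved by moves (a) and (b). Hence the pieces with $\nu_3=0$ split into summands $C_\kappa$, one for each skeleton $\kappa$.

Let $\mathcal S_\kappa$ have as basis the admissible decorated cores with skeleton $\kappa$, graded by the number of edges not containing the root. Its differential is the alternating sum of the deletions of a free vertex, whose decorations pass to its child. A term is zero if a decoration would pass to a marked point.

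**Lemma 5.2.** *The complexes $C_\kappa$ and $\mathcal S_\kappa$ are quasi-isomorphic.*

*Proof.* Prune a basis element of $C_\kappa$ by forgetting the idle vertices and their coordinates. These coordinates act trivially on the coefficient. A move (a) does not affect the pruned element. A move (b) removes $i$ and gives its coordinate to $j$. So pruning is a chain map onto a complex $\overline C_\kappa$, which is defined like $C_\kappa$ using only cores.

Filter both complexes by the number of core vertices. Over a fixed core, the pieces of §5.1 are acyclic unless all idle vertices are attached to the root. On the remaining piece, pruning removes factors $B\mathbb Z/2$ with trivial coefficients. Hence pruning is a quasi-isomorphism.

Now consider the shuffle products of §5.1 in $\overline C_\kappa$. The boundary of one of them is $-2$ times the alternating sum of the products omitting one $\alpha^T_j$. Such a term survives exactly when there is a move (b) lifting $j$. It is then the shuffle product of the admissible core obtained by deleting $\operatorname{par}j$. So the shuffle products span a subcomplex, isomorphic to $\mathcal S_\kappa$ after rescaling. Its inclusion is a quasi-isomorphism on the graded pieces of the same filtration. ∎

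### 5.3. Proof of Theorem 3.4(1) and (2)

Give decorations and marked points weight $1$, and give $s\in S$ weight $\theta_s$. By (6), admissibility at a vertex $j$ with generic parent says that $D(j)$ has odd weight.

Fix a skeleton $\kappa$ with $\mathcal S_\kappa\ne0$. For an end $e$, let $\Delta_e$ be its set of decorations in $\kappa$. Let $\omega_e$ be the weight of $D(e)$ in $\kappa$, and put $\varepsilon_e=\omega_e-|\Delta_e|$.

Record a free vertex above $e$ by its name and by the set of decorations in $\Delta_e$ lying strictly below it. These sets decrease weakly along the string. Admissibility says that they belong to the poset
$$\mathfrak O_e=\{D\subseteq\Delta_e:\ |D|+\varepsilon_e\text{ is odd}\}.$$
The remaining admissibility conditions depend only on $\kappa$. If $e$ is marked and $\Delta_e\neq\emptyset$, the string must end with the empty set.

Forgetting the names therefore gives a chain map
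$$\mathcal S_\kappa\longrightarrow\bigotimes_e\mathcal B_e,\tag{7}$$
up to a shift by the number of edges of $\kappa$ not containing the root. Here $\mathcal B_e$ is the augmented unnormalized chain complex of $\mathfrak O_e$, graded by length. If $e$ is marked and $\Delta_e\neq\emptyset$, it is taken relative to $\mathfrak O_e\setminus\{\emptyset\}$.

Filter (7) by the total number of distinct sets occurring on the individual strings. On graded pieces it is a sum of maps $\mathcal I_r(L)\to\mathcal I_r$, where $L$ is the set of generic vertices outside $\kappa$. If $\kappa$ has $h$ frozen vertices, then $|L|\ge n-|S|-p-h$, and the shift is at least $h$. By Lemma 2.2, the map (7) is a homology isomorphism in total degrees below $n-|S|-p$.

We next compute the homology of $\mathcal B_e$.

- Suppose $e$ is unmarked. The poset $\mathfrak O_e$ has a greatest element if $\omega_e$ is odd, and a least element if $\varepsilon_e$ is odd. If both are even, the homology is $\mathcal O(\Delta_e)$.
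- Suppose $e$ is marked, so that $\varepsilon_e=1$. The complex is acyclic if $|\Delta_e|$ is even. If $|\Delta_e|$ is odd, taking complements identifies the homology with $\mathcal O(\Delta_e)$ shifted up by one.

Thus $\kappa$ contributes only if every $\omega_e$ is even and $\varepsilon_e$ is even for every unmarked end. A lowest frozen vertex would have an end $e$ as a child in $\kappa$, and admissibility would make $\omega_e$ odd. So there are no frozen vertices. For $s\in S$ we then have $\varepsilon_s=\theta_s+\sum\omega_e$, summed over the children of $s$ in $\kappa$. This forces $\theta_s=0$ and proves part (2).

Now let $\theta=0$. Since all $\omega_e$ are even, (6) shows that a child of $s\in S$ in $\kappa$ lies in $S$. The other ends are attached to the root. A contributing skeleton is therefore the same as a pair consisting of

- an undecorated tree $\Theta$ on $S_+$ which is admissible for $\psi$, and
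- a map $[p]\to I\sqcup Q$ with even fibers over $I$ and odd fibers over $Q$.

For fixed $\Theta$, these skeleta contribute
$$\mathcal P_{p,q}(n)\otimes\operatorname{sgn}_q\quad\text{in degree}\quad d_\Theta+(p+q)/2,\tag{8}$$
where $d_\Theta$ counts the edges of $\Theta$ not containing the root. The sign representation comes from the shifts at the marked ends, and it cancels the one in (3).

For $S=\emptyset$ there is only one $\Theta$. In degrees below $n-p$, the first page of the spectral sequence of our filtration is then concentrated in a single total degree. This computes $H_{k+q}(C)$ when $k+q+1<n-p$. All constructions respect relabeling, so part (1) follows. ∎

### 5.4. Proof of Theorem 3.4(3)

Let $\tau$ be a hypertree on $I_+$. Root each edge $E$ at its vertex $r_E$ nearest to $0$. Grafting trees on the edges defines a map
$$\prod_EX(E\setminus r_E)\to X(I).$$
It is well defined because it is induced by a linear map of abelianizations. It is injective on fundamental groups, as one sees by restricting automorphisms to the groups $\langle x_i:i\in E\rangle$ in order of distance from the root.

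Let $G_\tau$ be the image. It is generated by the $\alpha_{i,D}$, where $i\neq j$ lie in an edge $E$ and $D$ consists of the vertices whose nearest point in $E$ is $j$. In particular, $G_\tau$ does not depend on the choice of root. It preserves the decomposition $H=\bigoplus_EH_E$, where $H_E$ is spanned by the $e_i-e_j$ with $i,j\in E$.

**Lemma 5.3.** *Let $2d=p-q$. If all edges of $\tau$ have at least $2p+q+3$ elements, then $H_d(G_\tau;H^{q,p})\to H_d(G(I);H^{q,p})$ is surjective.*

*Proof.* The case of one edge is trivial. If there are two, we may assume by symmetry that they meet at $0$. Then $G_\tau=G(I_1)\times G(I_2)$.

For any distribution of the decorations and marked points between the factors, the shuffle product respects the filtrations of §5.2, with $S=\emptyset$. On the complexes $\mathcal S_\kappa$ it joins two cores at the root, and under (7) it becomes the identity of a tensor product. Every contributing skeleton is such a join. So the map is surjective on the first pages in the relevant degree, and these terms survive by §5.3.

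In general, root $\tau$ at a vertex lying on several edges, and divide it there into $\tau_1$ and $\tau_2$. Then $G_\tau=G_{\tau_1}\times G_{\tau_2}\subseteq G(I_1)\times G(I_2)$. The result follows by induction from the case of two edges, the Künneth theorem and part (1). ∎

Assume that $\theta=0$ and $S\ne\emptyset$, and put $U=\chi_Q\otimes(H^\vee)^{\otimes p}$. We claim that
$$(\rho,\mathrm{id})\colon X(I;Q)\to X(S)\times X(I;Q)$$
induces an isomorphism in the stable range, from homology with coefficients $\psi\otimes U$ to homology with coefficients $\psi\boxtimes U$.

Filter both sides by the carrier $\Theta$ in $X(S)$. On the source, $\Theta$ is the restriction of the carrier to $S_+$. Let $\partial\subset BZ_\Theta$ consist of the simplices with smaller carrier. The graded piece of the target has homology
$$H_*(BZ_\Theta,\partial;\psi)\otimes H_*(X(I;Q);U).$$
The graded piece of the source is computed by §§5.2–5.3. In the stable range, both vanish if $\Theta$ is not admissible, and otherwise both are given by (8). It is thus enough to prove surjectivity for each admissible $\Theta$.

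Distribute the generic vertices evenly among the edges of $\Theta$. This gives a hypertree $\tau$ with large edges $E_s\supseteq\{\operatorname{par}s,s\}$, for $s\in S$. For a distribution $Q=\bigsqcup_sQ_s$, put $X_s=X(E_s\setminus\operatorname{par}s;Q_s)$. Grafting maps $\prod_sX_s$ into $\rho^{-1}(BZ_\Theta)$.

As in (3), the homology of this product with coefficients in $U$ is the shifted homology of $G_\tau$ with coefficients in $\bigotimes_sH_{E_s}^{\otimes Q_s}\otimes(H^\vee)^{\otimes p}$. By Lemma 5.3, these groups together surject onto the stable homology of $X(I;Q)$ with coefficients in $U$.

The composite $\prod_sX_s\to BZ_\Theta$ records the abelian coordinate $(\operatorname{par}s,s)$ on each $X_s$. This coordinate is split by a central involution, namely conjugation by the root generator of $X_s$, which belongs to all of its groups $Z_T$. Hence
$$\prod_sX_s\cong BZ_\Theta\times X^0$$
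over $BZ_\Theta$, where $X^0$ is the fiber over the base point.

Let $U_0\subseteq U$ be the invariants of this central copy of $Z_\Theta$. Then $H_*(\prod_sX_s;U)=H_*(X^0;U_0)$. Let $z$ be a class in this group, and let $o$ generate $H_*(BZ_\Theta,\partial;\psi)$. The product $o\times z$ defines a class in the graded piece of the source. It maps to $o\otimes z$, since $BZ_\Theta$ is rationally acyclic. This proves surjectivity, and hence the claim.

By (3), the natural map
$$H_*(G_n;\psi\otimes V)\to H_*(G(S);\psi)\otimes H_*(G_n;V)$$
is therefore a stable isomorphism for $V=H^{q,p}$, and so also for its direct summands. Taking $V=\mathbb Q$ identifies $H_*(G(S);\psi)$ with $H_*(G_n;\psi)$ in the stable range. This proves part (3). ∎
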